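\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newenvironment{Proof}{\noindent{\bf\underline{Proof:} }}{\hspace*{\fill}\qed\vskip1em}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Near-Best Nonlinear Approximation with Gabor Frames and Radial Gabor Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the problem of best $n$-term approximation, up to constant factors, for every Gabor frame of $L^2(\R)$ with Gaussian window and a separated set of time-frequency shifts. For every $f$ and every $n$, an explicit procedure finds $Cn$ frame elements which approximate $f$ with at most $C'$ times the best $n$-term error. No incoherence is assumed, and the error may be measured in weighted modulation spaces. We construct radial Gabor frames with the same property in every dimension. Furthermore, we prove a Bernstein inequality for atoms of Hermite type which are averaged over an arbitrary closed subgroup of $O(d)$. For these windows it determines the approximation classes of Rauhut's radial Gabor frames, which he left open. If the positions of the averaged Gaussians are free, the best $n$-term error is shown to be equivalent to the value of a semidefinite program. Finally, the Bernstein inequality is shown to fail for the usual painless frames with compactly supported windows.
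\end{abstract}

\section{Introduction}

A main reason for working with a redundant Gabor frame $\{M_\omega T_xg\}_{(x,\omega)\in\Lambda}$ is the hope that a few of its elements describe a given signal well. The benchmark is the error $\sigma_n(f)$ of best approximation of $f$ by linear combinations of $n$ frame elements. There are two basic questions about it. How does one find an approximation whose error is comparable to $\sigma_n(f)$? And for which $f$ does $\sigma_n(f)$ decay at a given rate? For an orthonormal basis both are answered by sorting the coefficients. For a redundant Gabor frame the coefficients of an $n$-term sum say little about its size. Indeed, for Schwartz windows the lower Riesz bounds of finite sections decay faster than any power \cite{Gr2}.

For general dictionaries, finding a best approximation is NP-hard \cite{DMA}. Greedy algorithms produce near-best approximations under incoherence or restricted isometry conditions \cite{Tr,Zh,CDD}, but a fixed frame as above violates these when $n$ is large. The construction of near-optimal projections for coherent dictionaries was raised as a problem in \cite{DNW,GiN}.

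Concerning the second question, Gr\"ochenig and Samarah \cite{GS} characterized modulation spaces by approximation with local Fourier bases. For Gabor frames their method gives only the direct estimate. Rauhut \cite{Ra} constructed frames whose elements are averages of time-frequency shifts over a compact group, in particular radial Gabor frames. He proved a direct estimate for a larger class of functions and pointed out that the converse, a Bernstein inequality, is open. Good localization of a frame does not imply such an inequality \cite{GN1}; see \cite{GN2} for positive results under a restricted isometry condition. (An inequality with a larger exponent is stated in \cite{SA} for all Gabor frames. Its proof bounds arbitrary coefficients by the norm of the sum, which is not possible for a redundant frame.)

Our main result, Theorem \ref{thm_main}, answers the first question for the Gaussian window on the line. For each separated $\Lambda$ which generates a frame we define an approximation $G_nf$ with at most $Cn$ terms such that
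\begin{equation}\label{intro}
\|f-G_nf\|\,\le\,C'\,\sigma_n(f)\qquad\mbox{for all $f$ and all $n$.}
\end{equation}
The norm may be that of any modulation space $M^p_m$, $1\le p<\infty$. The procedure consists of a singular value decomposition, an explicit projection and one thresholding step. It involves no search over supports. Since (\ref{intro}) holds for each individual $f$, it covers all rates of decay, and it reproduces $n$-term sums exactly. Theorem \ref{thm_radial} gives the same inequality for a class of radial Gabor frames in any dimension.

We answer the second question in all dimensions, for every closed subgroup of $O(d)$ and every invariant window which is a polynomial times the Gaussian. The Bernstein inequality holds with the exponent of the direct estimate and without any separation of the positions (Theorem \ref{thm_bern}). Hence Rauhut's abstract sufficient condition is also necessary (Theorem \ref{thm_inv}). It follows that there are radial functions which radial Gabor frames approximate at the rate $n^{-1/2}$, while ordinary Gaussian atoms achieve no power rate at all. For free positions we determine the best $n$-term error of each invariant function, up to constants, by a semidefinite program (Theorem \ref{thm_sdp}). Some restriction on the window is needed, as Theorem \ref{thm_neg} shows.

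The closest earlier work is that of Janson, Peetre and Rochberg \cite{JPR}, which carries Peller's approach to rational approximation \cite{Pe} over to the Fock space. They proved that a Hankel form belongs to the Schatten class $S_p$ if and only if its symbol belongs to the corresponding Fock space, and they applied this to approximation. Since an $n$-term sum has a Hankel form of rank at most $n$, their theorem contains the unweighted Bernstein inequality for ordinary Gaussian atoms. That case is therefore not new. Lower bounds for $n$-term errors by Hankel matrices also appear in \cite{CC}, and the model for upper bounds is the theorem of Adamjan, Arov and Krein \cite{AAK}. The first step of our procedure is a version of Schmidt's MUSIC method \cite{Sch}. It need not find the optimal support. The point of our proof is that the atoms which it misses can have large coefficients only inside dense clusters, and that such clusters pay for their own repair.

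We do not prove (\ref{intro}) for fixed frames of non-radial functions in dimension $d\ge2$, nor for the three-parameter point sets of \cite{Ra}. We have not tried to optimize the constants.

Section 2 contains the results for general weights and general groups. In Section 3 they are applied to radial functions.

\section{Nonlinear approximation in modulation spaces}
\subsection{Notation and Preliminaries}

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants never depend on $n$, on the function to be approximated, or on the atoms which are selected.

For $a>0$ the Fock space $\F_a$ of \emph{level} $a$ consists of the entire functions $u$ on $\C^d$ with
\[
\|u\|^2=(a/\pi)^d\int_{\C^d}|\wt u(z)|^2dz<\infty,\qquad \wt u(z):=u(z)e^{-a|z|^2/2}.
\]
Its normalized reproducing kernels $\kappa^a_z(w)=e^{a\la w,z\ra-a|z|^2/2}$, where $\la w,z\ra=\sum w_j\bar z_j$, satisfy
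\begin{equation}\label{repro}
\wt u(z)=\la u,\kappa^a_z\ra,\qquad |\wt{\kappa^a_z}(w)|=e^{-a|z-w|^2/2},\qquad u=(a/\pi)^d\int\wt u(z)\kappa^a_z\,dz.
\end{equation}
Levels are added when functions are multiplied, so that $\wt{uv}=\wt u\,\wt v$. If no level is indicated, it is $1$.

Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$. We identify $(x,\omega)\in\R^{2d}$ with $z=\sqrt\pi(x-i\omega)$, and a function on $\R^d$ with its Bargmann transform, see \cite[Section 3.4]{Gr1}. Then $L^2(\R^d)$ becomes $\F_1$, the action of $O(d)$ is preserved, and $\pi(z)\varphi=\kappa_z$, where $\pi(z)$ is $M_\omega T_x$ times a unimodular factor. A weight $m$ is called moderate if $m(z)\le C(1+|z-w|)^Nm(w)$ for some $C,N$. For $0<p\le\infty$ the modulation space $M^p_m$ becomes the space of entire functions with
\[
\|f\|_{p,m}:=\|\wt f\,m\|_{L^p(\C^d)}<\infty.
\]
The pairing and the formulas (\ref{repro}) extend to these spaces. If $\Lambda$ is separated, then $\{\kappa^a_\lambda\}_{\lambda\in\Lambda}$ is a Bessel sequence in $\F_a$, and
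\begin{equation}\label{synth}
\Big\|\sum_{\lambda\in\Lambda}c_\lambda\kappa_\lambda\Big\|_{p,m}\lesssim\|(c_\lambda m(\lambda))\|_{\ell^p}.
\end{equation}
For local estimates we use the entire function $f^z(y):=f(z+y)e^{-\la y,z\ra-|z|^2/2}$. It satisfies
\begin{equation}\label{local}
f^z(0)=\wt f(z),\qquad |f^z(y)|=|\wt f(z+y)|\,e^{|y|^2/2}.
\end{equation}
In particular, $|\wt f(z)|^p\lesssim\int_{|w-z|\le1}|\wt f(w)|^pdw$ by subharmonicity.

\subsection{Near-best approximation with Gabor frames on the line}

In this subsection $d=1$, $m$ is a moderate weight, $1\le p<\infty$, and $\Lambda\subset\C$ is a separated set such that $\{\kappa_\lambda\}_{\lambda\in\Lambda}$ is a frame. We put
\[
\sigma_n(f)_{p,m}:=\inf\Big\{\Big\|f-\sum_{s\in S}c_s\kappa_s\Big\|_{p,m}:\ S\subset\Lambda,\ \#S\le n,\ c_s\in\C\Big\}.
\]
By the theorem of Lyubarskii, Seip and Wallst\'en \cite{Ly,Se}, a separated set generates a frame $\{\kappa^a_\lambda\}$ of $\F_a$ if and only if its lower Beurling density exceeds $a/\pi$. For the lattice $(x,\omega)\in a\Z\times b\Z$ our assumption thus reads $ab<1$.

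We need three auxiliary results. The first one provides an expansion whose coefficients are localized like a Gaussian. Its proof is a standard device from sampling theory.

\begin{Lemma}\label{lem_dual}
There are $0<\eps\le1/4$ and continuous functions $\alpha_\lambda$ with $|\alpha_\lambda(w)|\lesssim e^{-\eps|w-\lambda|^2}$, depending only on $\Lambda$, such that every $f\in M^p_m$ has the expansion
\[
f=\sum_{\lambda\in\Lambda}a_\lambda(f)\kappa_\lambda,\qquad a_\lambda(f):=\int\wt f(w)\alpha_\lambda(w)\,dw,
\]
and $\|(a_\lambda(f)m(\lambda))\|_{\ell^p}\lesssim\|f\|_{p,m}$.
\end{Lemma}
\begin{Proof}
The density condition is strict, so $\Lambda$ generates a frame of $\F_{1+2\eps}$ for small $\eps$. Let $\kappa_w^{1+2\eps}=\sum_\lambda b_\lambda(w)\kappa^{1+2\eps}_\lambda$ be the canonical expansion. The $b_\lambda$ are continuous and uniformly bounded. Taking the inner product with $u\kappa_w^{2\eps}$ for arbitrary $u\in\F_1$ gives
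\[
\kappa_w=\pi\sum_\lambda\alpha_\lambda(w)\kappa_\lambda,\qquad \alpha_\lambda(w):=\pi^{-1}b_\lambda(w)\,\overline{\wt{\kappa_w^{2\eps}}(\lambda)}.
\]
Now insert this into (\ref{repro}). The bound on the coefficients follows from Schur's test, and convergence in norm from (\ref{synth}).
\end{Proof}

For a finite set $S\subset\Lambda$ and $s\in S$ we define the polynomial
\[
Q_{S,s}(w):=\prod_{\lambda\in S\setminus\{s\}}\left(1-\Big(\frac{w-s}{\lambda-s}\Big)^4\right).
\]
It equals $1$ at $s$ and vanishes at the other points of $S$. Its size is governed by the radius of the cluster to which $s$ belongs.

\begin{Lemma}\label{lem_cluster}
Let $W\subset\Lambda$ be finite. For $s\in W$ let $N_s(r)=\#\{\lambda\in W:0<|\lambda-s|\le r\}$, and let $R_s$ be the smallest $R\ge1$ such that $N_s(r)\le r^2/(8\pi)$ for all $r\ge R$. Then the following holds with constants depending only on $\Lambda$.
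\begin{itemize}
\item[(a)] If $s\in S\subset W$, then $|Q_{S,s}(w)|\le\exp(C_0R_s^2+|w-s|^2/8)$.
\item[(b)] For $K\ge1$ the set $W_K:=\{\lambda\in\Lambda:|\lambda-s|\le KR_s\mbox{ for some }s\in W\}$ has at most $CK^2\#W$ elements.
\end{itemize}
\end{Lemma}
\begin{Proof}
(a) With $y=|w-s|$, integration by parts gives
\[
\log|Q_{S,s}(w)|\le\sum_{\lambda\in W\setminus\{s\}}\log\Big(1+\frac{y^4}{|\lambda-s|^4}\Big)=\int_0^\infty\frac{N_s(r)}{r^2}\,\frac{4y^4r}{r^4+y^4}\,dr.
\]
The second factor has integral $\pi y^2$ and is at most $4r$. The first factor is at most $1/(8\pi)$ for $r\ge R_s$, and it is bounded for all $r$ since $\Lambda$ is separated.

(b) The closed disc $B(s,R_s)$ contains at least $R_s^2/(32\pi)$ points of $W$. For $R_s=1$ this holds because it contains $s$. For $R_s>1$, minimality gives $r\in[R_s/2,R_s)$ with $N_s(r)>r^2/(8\pi)$. Select disjoint discs $B(s_j,R_{s_j})$ greedily in order of decreasing radius. Then $\sum_jR_{s_j}^2\le32\pi\#W$, and each $B(s,R_s)$ meets a selected disc of at least the same radius. Hence the discs $B(s_j,(K+2)R_{s_j})$ cover $W_K$, and the claim follows from the separation of $\Lambda$.
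\end{Proof}

To $f\in M^p_m$ we associate the weighted Hankel operator
\[
H_f:\F_{1/2}\to L^2(\C),\qquad H_fu(z):=m(z)\,\la u\kappa_z^{1/2},f\ra.
\]
The next lemma is a weighted form of the easy half of the Schatten class theorem in \cite{JPR}.

\begin{Lemma}\label{lem_hankel}
We have $\|H_f\|_{S_p}\lesssim\|f\|_{p,m}$. If $f$ is a linear combination of $n$ kernels, then $H_f$ has rank at most $n$.
\end{Lemma}
\begin{Proof}
The operator $H_{\kappa_w}u(z)=\wt u(w)\,m(z)\wt{\kappa_z^{1/2}}(w)$ has rank one and norm $\lesssim m(w)$. This gives the second claim. It also shows that $\Phi\mapsto\pi^{-1}\int\Phi(w)H_{\kappa_w}dw$ maps $L^1_m$ to $S_1$. By Young's inequality it maps $L^\infty_m$ to the bounded operators. Now interpolate, and take for $\Phi$ the complex conjugate of $\wt f$.
\end{Proof}

We can now define $G_nf$. The integer $C_1$ depends only on $\Lambda$ and is fixed in the proof below.
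\begin{enumerate}
\item Let $P$ be the orthogonal projection onto the span of the $n$ leading right singular vectors of $H_f$, and put
\[
T:=\{\lambda\in\Lambda:\ \|P\kappa_\lambda^{1/2}\|^2>1/2\}.
\]
\item Form $E_Tf:=\sum_{s\in T}\la f,Q_{T,s}\kappa_s\ra\kappa_s$.
\item Expand $f-E_Tf$ according to Lemma \ref{lem_dual}. Let $G_nf$ be the sum of $E_Tf$ and of the $C_1n$ terms of this expansion for which $|a_\lambda(f-E_Tf)|\,m(\lambda)$ is largest.
\end{enumerate}

\begin{Theorem}\label{thm_main}
There are constants $C=C(\Lambda)$ and $C'=C'(\Lambda,m,p)$ such that for all $f\in M^p_m(\R)$ and all $n\ge1$ the function $G_nf$ is a linear combination of at most $Cn$ elements of the frame $\{\pi(\lambda)\varphi\}_{\lambda\in\Lambda}$, and
\[
\|f-G_nf\|_{p,m}\,\le\,C'\,\sigma_n(f)_{p,m}.
\]
\end{Theorem}
\begin{Proof}
By the Bessel property, $\#T\le2\sum_\lambda\|P\kappa_\lambda^{1/2}\|^2\lesssim\operatorname{tr}P=n$. This gives the number of terms. Let $h=\sum_{s\in S}c_s\kappa_s$ be arbitrary with $S\subset\Lambda$ and $\#S\le n$. Put $e=f-h$ and $\eta=\|e\|_{p,m}$. We have to show that $\|f-G_nf\|_{p,m}\lesssim\eta$. We use the radii $R_s$ of the set $W=S\cup T$.

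\emph{Step 1: the coefficients outside $T$.} We claim that
\begin{equation}\label{missed}
\|(\beta_s)_{s\in S\setminus T}\|_{\ell^p}\lesssim\eta,\qquad \beta_s:=e^{-C_0R_s^2}|c_s|\,m(s).
\end{equation}
The operator $H_fP$ is a best approximation of rank $n$ to $H_f$ in $S_p$, and $H_h$ is a competitor. So $\|H_f(\Id-P)\|_{S_p}\le\|H_e\|_{S_p}$, and by Lemma \ref{lem_hankel}
\begin{equation}\label{tail}
\|H_h(\Id-P)\|_{S_p}\le2\|H_e\|_{S_p}\lesssim\eta.
\end{equation}
For $s\in S\setminus T$ consider the elements $u_s=(\Id-P)\kappa_s^{1/2}$ and $v_s=Q_{S,s}\kappa_s^{1/2}$ of $\F_{1/2}$. We have $\wt u_s(s)=1-\|P\kappa_s^{1/2}\|^2\ge1/2$. Moreover, $\wt v_s(s)=1$ and $v_s$ vanishes on $S\setminus\{s\}$. Expanding $v_s$ by (\ref{repro}) we obtain
\[
\bar c_s\,\wt u_s(s)=\la u_sv_s,h\ra=\frac1{2\pi}\int H_hu_s(z)\,\frac{\wt v_s(z)}{m(z)}\,dz.
\]
Therefore
\[
\beta_s\le|\la H_h(\Id-P)\kappa_s^{1/2},y_s\ra_{L^2(\C)}|,\qquad y_s(z):=e^{-C_0R_s^2}\,\frac{m(s)}{m(z)}\,\overline{\wt v_s(z)}.
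\]
Lemma \ref{lem_cluster}(a) gives $|\wt v_s(z)|\le e^{C_0R_s^2-|z-s|^2/8}$, so that $|y_s(z)|\lesssim e^{-|z-s|}$. Thus $(y_s)$ and $(\kappa_s^{1/2})$ are Bessel sequences with uniform bounds. The inner products above are the diagonal entries of the matrix obtained by composing $H_h(\Id-P)$ with the corresponding synthesis and analysis operators. The $\ell^p$-norm of the diagonal of a matrix is at most its $S_p$-norm. Hence (\ref{tail}) implies (\ref{missed}).

\emph{Step 2: the remainder outside the clusters.} Fix $K\ge1$ with $C_0/K^2\le\eps/32$. By Lemma \ref{lem_cluster}(b) we have $\#W_K\le C_1n$, and this defines $C_1$. Let $\lambda\in\Lambda\setminus W_K$. Then
\begin{equation}\label{absorb}
e^{C_0R_s^2}\le e^{\eps|\lambda-s|^2/32}\qquad\mbox{for all }s\in W.
\end{equation}
Since $E_T\kappa_s=\kappa_s$ for $s\in T$, we can write
\[
f-E_Tf=g-E_Tg,\qquad g:=e+\sum_{s\in S\setminus T}c_s\kappa_s.
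\]
A Gaussian convolution shows that $|a_\lambda(\kappa_s)|\lesssim e^{-\eps|\lambda-s|^2/2}$. With Lemma \ref{lem_cluster}(a) and (\ref{absorb}) this yields
\[
|a_\lambda(E_Tg)|\lesssim\sum_{s\in T}e^{-15\eps|\lambda-s|^2/32}\int|\wt g(w)|\,e^{-3|w-s|^2/8}dw.
\]
As $\frac\eps4|\lambda-s|^2+\frac38|w-s|^2\ge\frac\eps8|w-\lambda|^2$ and $\Lambda$ is separated, we conclude that
\[
|a_\lambda(f-E_Tf)|\le|a_\lambda(g)|+|a_\lambda(E_Tg)|\lesssim\int|\wt g(w)|\,e^{-\eps|w-\lambda|^2/8}dw.
\]
The term $c_s\kappa_s$ of $g$ contributes $\lesssim|c_s|e^{-\eps|\lambda-s|^2/16}$ to this integral. By (\ref{absorb}) this is at most $\beta_sm(s)^{-1}e^{-\eps|\lambda-s|^2/32}$. Since $m$ is moderate,
\[
|a_\lambda(f-E_Tf)|\,m(\lambda)\lesssim\int|\wt e(w)|\,m(w)e^{-|w-\lambda|}dw+\sum_{s\in S\setminus T}\beta_se^{-|\lambda-s|}.
\]
By Schur's test and (\ref{missed}), the $\ell^p$-norm of the left hand side over $\Lambda\setminus W_K$ is $\lesssim\eta$.

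\emph{Step 3: thresholding.} Removing the $C_1n$ largest entries of a sequence leaves an $\ell^p$-norm which is no larger than that left by removing the entries in $W_K$. So the weighted coefficients which $G_n$ discards have norm $\lesssim\eta$, and (\ref{synth}) finishes the proof.
\end{Proof}

\begin{Remark}
The procedure does not involve $p$, so one approximant is near-best for all $p$ with $f\in M^p_m$. No thresholding of coefficients which depend boundedly and linearly on $f$ can satisfy the theorem. It would have to reproduce each $\kappa_\lambda$ with finitely many terms. By linear independence the coefficient functionals would then be biorthogonal to the frame, which is redundant.
\end{Remark}

\subsection{Bernstein inequalities for invariant elements}

Now let $d\ge1$ and let $\A$ be a closed subgroup of $O(d)$ with normalized Haar measure $dA$ and Lie algebra $\mathfrak a$. Let $\Pi$ be the projection onto the invariant functions. For an invariant window $g$ the atoms of \cite{Ra} are
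\[
\wt\pi(z)g=\int_\A\pi(Az)g\,dA=\Pi\,\pi(z)g.
\]
We introduce the distance between orbits and a measure of their size,
\[
\rho(z,w):=\min_{A\in\A}|Az-w|,\qquad\theta(z):=|\{A\in\A:|Az-z|\le1\}|,\qquad\mu:=1/\theta.
\]
Covering a ball by sets of diameter $1$ and using the invariance of $dA$ gives
\begin{equation}\label{cover}
|\{A:|Az-w|\le r\}|\le C(1+r)^{2d}\,\theta(z).
\end{equation}
The same holds for any orthogonal action of $\A$ on $\R^N$, with exponent $N$ and $C=C(N)$. It follows that the invariant weight $\theta$ is moderate. Moreover, for each fixed $c>0$,
\begin{equation}\label{orbit}
\int_\A e^{-c|Az-w|^2}dA\lesssim\theta(z)e^{-\rho(z,w)},
\end{equation}
\begin{equation}\label{volume}
\int_{\rho(z,w)\le r}\theta(w)\,dw\lesssim(1+r)^{2d},\qquad\int_{\rho(z,w)\le c}\theta(w)\,dw\gtrsim1.
\end{equation}
To see (\ref{volume}), note that $\int|\{A:|Aw-z|\le r\}|\,dw$ is the volume of a ball of radius $r$. The integrand is at least $\theta(w)$ if $\rho(z,w)\le r-1$, it vanishes if $\rho(z,w)>r$, and it obeys (\ref{cover}). In particular, $\mu(z)$ is comparable to the volume $|\A(z+U)|$ used in \cite{Ra}.

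We call $z$ a \emph{peak} of a continuous function $u\ge0$ if $u(z)>0$ and $u(w)\le u(z)e^{|w-z|}$ for all $w$. Suppose that $u\ne0$ has polynomial growth. By the triangle inequality, a maximizer of $z\mapsto u(z)e^{-|z-w|}$ is a peak. Thus
\begin{equation}\label{peak}
\mbox{for each $w$ there is a peak $z$ with }u(w)\le u(z)e^{-|z-w|}.
\end{equation}
Our aim is to count the peaks of an $n$-term sum. To locate them, let $\delta(z)$ be the smallest $D\ge0$ such that
\[
|\la Xz,z\ra|\le D|Xz|+D^2\|X\|\qquad\mbox{for all }X\in\mathfrak a.
\]
It vanishes exactly where the moment map of $\A$ does. For $\eps>0$ we have
\begin{equation}\label{delta}
\delta(\eps z)=\eps\delta(z),\qquad\delta(w)\le\delta(z)+2|w-z|.
\end{equation}
Indeed, if $y=w-z$, then $|\la Xw,w\ra|\le|\la Xz,z\ra|+2|y||Xw|+|y|^2\|X\|$ and $|Xz|\le|Xw|+\|X\||y|$.

\begin{Lemma}\label{lem_where}
Let $f$ be an invariant entire function and $z$ a peak of $|\wt f|$. Then $\delta(z)\le5$. Moreover, $|\wt f(w)|\ge|\wt f(z)|/2$ if $\rho(z,w)\le c$, where $0<c<1/2$ is an absolute constant.
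\end{Lemma}
\begin{Proof}
By (\ref{local}) we have $|f^z(y)|\le e^{3/2}|f^z(0)|$ for $|y|\le1$. Cauchy's estimates give the second claim, and also $|(f^z)'(0)y|\le5|y||f^z(0)|$. Invariance implies $f'(z)Xz=0$ for $X\in\mathfrak a$, that is, $(f^z)'(0)Xz=-\la Xz,z\ra f^z(0)$. Hence $|\la Xz,z\ra|\le5|Xz|$.
\end{Proof}

Conversely, where $\delta$ is small one can concentrate a function on an orbit using only finitely many representations of $\A$.

\begin{Lemma}\label{lem_bump}
There are $c_0>0$ and a finite dimensional space $\mathcal P$ of functions on $\A$ with the following property. If $\delta(z)\le c_0$, there is an entire function $\psi_z$ such that $\wt\psi_z(z)=1$, $|\wt\psi_z(w)|\lesssim e^{-\rho(z,w)}$, and $A\mapsto\psi_z(Aw)$ belongs to $\mathcal P$ for every $w$.
\end{Lemma}
\begin{Proof}
Let $L\ge1$ and $\delta(z)\le1/L$. Consider the point $Z=(z,L\Id)$ of $\C^d\times\R^{d\times d}$, on which $\A$ acts by left multiplication. Put $s(A)=|AZ-Z|$ and $\chi_0(A)=\exp(-L^2\|A-\Id\|_{HS}^2/2)$. Then
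\[
\chi_0(A)\,\wt{\kappa_{Az}}(z)=e^{-s^2/2}\,e^{i\operatorname{Im}\la z,Az\ra}.
\]
In a fixed neighborhood of the identity we have $A=e^X$ with $X\in\mathfrak a$ and $\|X\|\le1$. Diagonalizing $X$ we find $|Xz|\le2s$, $\|X\|\le2s/L$ and
\[
|\operatorname{Im}\la z,Az\ra|\le|\la Xz,z\ra|+\|X\||Xz|^2\le(4s+8s^3)/L.
\]
Outside this neighborhood $s\gtrsim L$. So on all of $\A$ we have $|e^{i\operatorname{Im}\la z,Az\ra}-1|\le C(s+s^3)/L$, with $C$ independent of $L$ and $z$. Now (\ref{cover}), applied to $Z$, gives
\[
\Big|\int_\A\chi_0(A)\wt{\kappa_{Az}}(z)\,dA\Big|\ge(e^{-1/2}-C'/L)\,\theta(Z).
\]
Fix $L$ so that the bracket is positive, and put $c_0=1/L$. If $|Az-z|\le1$, then $s\le1+2L\sqrt d$. Hence $\theta(z)\lesssim\theta(Z)$ by (\ref{cover}), and the integral has modulus $\gtrsim\theta(z)$.

By (\ref{orbit}) this remains true, uniformly in $z$, if $\chi_0$ is replaced by a polynomial $\chi$ in the entries of $A$ which is uniformly close to it. Let $\psi_z$ be the multiple of $\int\chi(A)\kappa_{Az}dA$ with $\wt\psi_z(z)=1$. Its decay follows from (\ref{orbit}). Finally,
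\[
\int\chi(A)\kappa_{Az}(A'w)\,dA=\int\chi(A'A)\kappa_{Az}(w)\,dA
\]
is a polynomial in $A'\in\A$ of degree at most $\deg\chi$.
\end{Proof}

For a finite set $S\subset\C^d$ let $V^a_S$ be the closed span of the kernels $\kappa^a_z$, $z\in\A S$. This space is usually infinite dimensional. Nevertheless its elements have few peaks.

\begin{Lemma}\label{lem_count}
Fix $0<a\le1$. Let $\#S\le n$ and $D\ge1$. The set of all $z$ with $\delta(z)\le D$ which are a peak of $|\wt f|$ for some $f\in V_S^a$ can be covered by $Cn$ balls of radius $CD$ with respect to $\rho$.
\end{Lemma}
\begin{Proof}
Let $\eps=\eps_0/D$. The constants $\eps_0\le\min(c_0,\sqrt{a/2})$ and $R\ge1$ are chosen below. It suffices to show that the set does not contain points $z_1,\dots,z_M$ with $M>n\dim\mathcal P$ and $\rho(z_i,z_j)\ge R/\eps$ for $i\ne j$. Suppose it does.

The restrictions of the functions $\psi_{\eps z_i}$ to $\eps\A S$ lie in a space of dimension at most $n\dim\mathcal P$. So a nontrivial combination $\psi=\sum c_i\psi_{\eps z_i}$ vanishes on $\eps\A S$. We may assume $c_1=1=\max|c_i|$. For any $w$, the points of the orbits $\A\eps z_i$ nearest to $w$ have mutual distances at least $R$. Therefore $\sum_ie^{-\rho(\eps z_i,w)}\le C$ and $\sum_{i\ne1}e^{-\rho(\eps z_i,\eps z_1)}\le Ce^{-R/2}$. Fixing $R$ large we obtain $|\wt\psi|\le C$ and $|\wt\psi(\eps z_1)|\ge1/2$.

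Put $\Phi=\psi^{\eps z_1}$. By (\ref{local}) and Cauchy's estimates,
\[
|\Phi(0)|\ge1/2,\qquad|\Phi(y)-\Phi(0)|\le C|y|e^{|y|^2/2},
\]
with $C$ independent of $\eps_0$. The function $u(w)=\Phi(\eps(w-z_1))\kappa^a_{z_1}(w)$ belongs to $\F_a$ and vanishes on $\A S$. Let $f\in V_S^a$ have a peak at $z_1$. Then $\la u,f\ra=0$, and so
\[
\tfrac12|\wt f(z_1)|\le|\la u-\Phi(0)\kappa^a_{z_1},f\ra|\le C\eps\,|\wt f(z_1)|\int|y|\,e^{|y|-a|y|^2/4}dy.
\]
This is a contradiction if $\eps_0$ is small enough.
\end{Proof}

\begin{Theorem}\label{thm_bern}
Let $g$ be an invariant polynomial times $\varphi$ and let $v$ be a moderate invariant weight. Let $0<p<q\le\infty$, $\alpha=1/p-1/q$ and $m=v\mu^{-\alpha}$. Then for arbitrary points $\zeta_j\in\C^d$ and arbitrary coefficients,
\[
\|f\|_{p,m}\le Cn^\alpha\|f\|_{q,v},\qquad f=\sum_{j=1}^nc_j\,\wt\pi(\zeta_j)g.
\]
\end{Theorem}
\begin{Proof}
First let $g=\varphi$ and $f\ne0$. Then $f$ is an invariant element of $V^1_S$, where $S=\{\zeta_j\}$. Choose a maximal family $z_1,\dots,z_M$ of peaks of $|\wt f|$ with mutual $\rho$-distances at least $1$. Lemmas \ref{lem_where} and \ref{lem_count} show that $M\lesssim n$. Each peak $z$ satisfies $\rho(z,z_j)<1$, and hence $|\wt f(z)|\le e|\wt f(z_j)|$, for some $j$. So (\ref{peak}) gives
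\begin{equation}\label{envelope}
|\wt f(w)|\le e^2\max_{j\le M}|\wt f(z_j)|\,e^{-\rho(z_j,w)}.
\end{equation}
Put $b_f=|\wt f|\,v\,\mu^{1/q}$. Then $\|f\|_{q,v}$ and $\|f\|_{p,m}$ are the norms of $b_f$ in $L^q(\theta\,dz)$ and $L^p(\theta\,dz)$. Since the weights are moderate and invariant, (\ref{envelope}) and (\ref{volume}) imply $\|f\|_{p,m}\lesssim\|(b_f(z_j))\|_{\ell^p}$. The $\rho$-balls of radius $c$ about the $z_j$ are disjoint, so Lemma \ref{lem_where} and (\ref{volume}) imply $\|(b_f(z_j))\|_{\ell^q}\lesssim\|f\|_{q,v}$. H\"older's inequality gives the claim.

A general $g$ is a limit in the Schwartz space of linear combinations of $r$ modulations of $\varphi$, with $r$ depending only on $g$: replace derivatives in $\omega$ by differences. So $f$ is a limit of sums of $rn$ atoms $\wt\pi(\zeta)\varphi$, and the inequality passes to the limit.
\end{Proof}

We obtain the converse of \cite[Theorem 2.18]{Ra} for these windows.

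\begin{Theorem}\label{thm_inv}
Let $g\neq0$, $v$, $\alpha$ and $m$ be as in Theorem \ref{thm_bern}, with $1\le p<q\le\infty$. Let $\{\wt\pi(x_i)g\}_{i\in I}$ be an atomic decomposition of the invariant subspaces of $M^p_m$ and $M^q_v$ as provided by \cite[Theorem 2.2]{Ra}. Denote by $\sigma_n(f)$ the error of best $n$-term approximation by these atoms in $M^q_v$, with $\sigma_0(f)=\|f\|_{q,v}$. Then for all invariant $f\in M^q_v$,
\[
\|f\|_{p,m}\asymp\Big(\sum_{n=1}^\infty\frac1n\big(n^\alpha\sigma_{n-1}(f)\big)^p\Big)^{1/p}.
\]
The estimate $\lesssim$ holds even if all atoms $\wt\pi(z)g$, $z\in\C^d$, are admitted.
\end{Theorem}
\begin{Proof}
The estimate $\gtrsim$ is the direct theorem \cite[Theorem 2.18]{Ra}, together with the embedding in \cite[Theorem 2.12(a)]{Ra} for the first term.

Assume that the sum is finite. Given $\eta>0$, choose $2^j$-term sums $h_j$, $j\ge0$, with $\|f-h_j\|_{q,v}\le\sigma_{2^j}(f)+\eta4^{-j}$. Put $h_{-1}=0$ and $b_j=b_{h_j-h_{j-1}}$. Then $b_f\le\sum_jb_j$ pointwise. With respect to the measure $\theta\,dz$, Theorem \ref{thm_bern} for the exponents $1/2$ and $q$ gives
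\[
\|b_j\|_{L^{1/2}}\lesssim2^{j(2-1/q)}\|b_j\|_{L^q}.
\]
We have $L^p=(L^q,L^{1/2})_{\vartheta,p}$ with $\vartheta(2-1/q)=\alpha$. So the $J$-method of real interpolation \cite[Sections 3.11 and 5.2]{BL} yields $\|b_f\|^p_{L^p}\lesssim\sum_j(2^{j\alpha}\|b_j\|_{L^q})^p$. Now use $\|b_j\|_{L^q}\le\|f-h_j\|_{q,v}+\|f-h_{j-1}\|_{q,v}$ and the monotonicity of $\sigma_n$, and let $\eta\to0$.
\end{Proof}

\subsection{Approximation with free positions}

For invariant $f\in L^2(\R^d)$ let $\sigma_n^*(f)$ be the error of best approximation in $L^2$ by $n$ atoms $\wt\pi(z_j)\varphi=\Pi\kappa_{z_j}$ with arbitrary $z_j\in\C^d$. We show that this non-convex problem is equivalent to a convex one.

Put $\ell=d+2$ and $t=1/(2\ell+1)$. The rule $J\kappa_z=\kappa_z^t\otimes\kappa_z^{1-t}$ preserves inner products. It defines an isometry $J:\F_1\to\F_t\otimes\F_{1-t}$, and $J^*(u\otimes v)=uv$. For an operator $P$ on $\F_t$ let $\tau_P(z)=\la P\kappa^t_z,\kappa^t_z\ra$. Further let $B(z)=\|\Pi\kappa_z\|^2$ and $d\nu=\sqrt{B\theta}\,dz$. We define
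\[
r_n(f)^2:=\inf\Big\{\big\la((\Id-P)\otimes\Id)Jf,Jf\big\ra:\ 0\le P\le\Id,\ \int\tau_P\,d\nu\le n\Big\}.
\]
This is a semidefinite program in $P$. For the trivial group the constraint bounds the trace of $P$, and $r_n(f)$ is an $\ell^2$-tail of the singular values of the Hankel form $\la uv,f\ra$ on $\F_t\times\F_{1-t}$.

We use two known theorems.
\begin{itemize}
\item \emph{Skoda's division theorem} \cite[Th\'eor\`eme 1]{Sk}. Let $\psi$ be plurisubharmonic on $\C^d$ and let $h,u_1,u_2,\dots$ be entire, with $|u|^2=\sum|u_i|^2$ continuous and positive. If $I=\int|h|^2|u|^{-2\ell}e^{-\psi}<\infty$, then $h=\sum u_iv_i$ with entire $v_i$ satisfying $\int|v|^2|u|^{-2(\ell-1)}e^{-\psi}\le(d+1)I$. (The case of infinitely many $u_i$ follows from the finite case on balls by a normal family argument.)
\item \emph{The sampling theorem of Dolbeault, Krieg and Ullrich} \cite[Theorem 1]{DKU}. Let a separable reproducing kernel Hilbert space have a Hilbert--Schmidt embedding into some $L^2(\lambda)$, with singular values $d_0\ge d_1\ge\dots$. Then its sampling numbers satisfy $g_{ck}^2\le k^{-1}\sum_{j\ge k}d_j^2$ with a universal $c$. In particular, for any $\Gamma>k^{-1}\sum_{j\ge k}d_j^2$ there are $ck$ points such that $\|h\|_{L^2(\lambda)}^2\le\Gamma\|h\|^2$ whenever $h$ vanishes at these points.
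\end{itemize}

\begin{Theorem}\label{thm_sdp}
There is an integer $C=C(d,\A)$ such that for all invariant $f\in L^2(\R^d)$ and all $n\ge1$,
\[
r_{Cn}(f)\le\sigma_n^*(f)\qquad\mbox{and}\qquad\sigma^*_{Cn}(f)\le C\,r_n(f).
\]
\end{Theorem}
\begin{Proof}
If $P$ is an orthogonal projection on a Fock space and $z$ is a peak of $w\mapsto\|P\kappa_w\|$, then $z$ is a peak of $|\wt{P\kappa_z}|$ by the Cauchy--Schwarz inequality. So Lemma \ref{lem_where} gives $\delta\le5$ at the peaks of $\sqrt B$. We have $B\lesssim\theta$ by (\ref{orbit}). Given $w$, choose a peak $z$ of $\sqrt B$ as in (\ref{peak}). Then, by (\ref{delta}),
\begin{equation}\label{Bdecay}
B(w)\lesssim\theta(z)e^{-2|z-w|}\lesssim\theta(w)e^{-|z-w|}\lesssim\theta(w)e^{-\delta(w)/2}.
\end{equation}

\emph{The first inequality.} Let $h$ be an $n$-term sum with positions $S$, and let $P$ be the projection onto $V_S^t$. Then $(P\otimes\Id)Jh=Jh$, so the objective is at most $\|f-h\|^2$. It remains to show that $\int\tau_Pd\nu\lesssim n$. By (\ref{peak}) and (\ref{delta}), for each $w$ there is a peak $z$ of $\sqrt{\tau_P}$ with
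\[
\tau_P(w)e^{-\delta(w)/4}\le e^{-\delta(z)/4-\rho(z,w)}.
\]
For $D=1,2,\dots$, Lemma \ref{lem_count} covers the peaks with $D-1\le\delta(z)<D$ by $Cn$ balls of radius $CD$. So (\ref{Bdecay}) and (\ref{volume}) give $\int\tau_Pd\nu\lesssim n\sum_DD^{2d}e^{-D/4}\lesssim n$.

\emph{The second inequality.} Let $P$ be admissible for $r_n$, with objective $E^2$. Averaging $P$ over $\A$ changes neither the objective nor the constraint. We may also multiply $P$ by a factor arbitrarily close to $1$. Thus we may assume that $P$ commutes with $\A$ and that $\gamma:=1-\tau_P$ has a positive lower bound.

Let $(e_i)$ be an orthonormal basis of $\F_t$ and $u_i=(\Id-P)^{1/2}e_i$. Then $|u|^2=\gamma e^{t|z|^2}$. Apply Skoda's theorem with $\psi=(1-\ell t)|z|^2$. Since $\gamma\le1$, it writes any $h\in\F_1$ as $\sum u_iv_i$ with $\sum\|v_i\|^2_{\F_{1-t}}\lesssim\int|\wt h|^2\gamma^{-\ell}$. In other words $h=J^*((\Id-P)^{1/2}\otimes\Id)\sum e_i\otimes v_i$, and therefore
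\begin{equation}\label{skoda}
|\la f,h\ra|^2\lesssim E^2\int|\wt h|^2\gamma^{-\ell}dz.
\end{equation}

Next we find a subspace of codimension $\lesssim n$ whose elements are small where $\gamma$ is small. Let $T$ be the compression of $(\Id-P)^{\otimes2\ell}\otimes\Id$ to $\F_1$ by the isometry $\kappa_z\mapsto(\kappa_z^t)^{\otimes(2\ell+1)}$. It is positive, commutes with $\A$, and satisfies $0\le\Id-T\le2\ell\,J^*(P\otimes\Id)J$. Put $w_i=P^{1/2}e_i$. The trace of $J^*(P\otimes\Id)J$ on $\Pi\F_1$ equals
\[
\Big(\frac{1-t}\pi\Big)^d\sum_i\int\|\Pi(w_i\kappa_z^{1-t})\|^2dz\lesssim\sum_i\int|\wt w_i|^2B\,dz=\int\tau_PB\,dz\lesssim n.
\]
Here we used $\|\Pi u\|\le\pi^{-d}\int|\wt u|\sqrt B$, Young's inequality and $B\lesssim\theta$. So the spectral subspace $H_0\subset\Pi\F_1$ of $T$ for $[1/2,1]$ has codimension at most $k$ in $\Pi\F_1$, where $n\le k\lesssim n$.

Let $(h_j)$ be an orthonormal basis of $H_0$. The sum $\sum_j|\wt h_j(z)|^2$ is at most $B(z)$. It is also at most
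\[
2\la T\Pi\kappa_z,\kappa_z\ra=2\int_\A\la(\Id-P)\kappa^t_{Az},\kappa^t_z\ra^{2\ell}\la\kappa^t_{Az},\kappa^t_z\ra\,dA\lesssim\gamma(z)^{2\ell}\theta(z),
\]
by the Cauchy--Schwarz inequality and (\ref{orbit}). The geometric mean of the two bounds is $\gamma^\ell\sqrt{B\theta}$. Let $\lambda$ be the measure with density $\gamma^{-\ell}e^{-|z|^2}$ on $\{\tau_P>1/2\}$. The embedding of $\Pi\F_1$ into $L^2(\lambda)$ is bounded, and
\[
\sum_j\|h_j\|^2_{L^2(\lambda)}\lesssim\nu(\{\tau_P>1/2\})\le2n.
\]
Hence the embedding is Hilbert--Schmidt with $\sum_{j\ge k}d_j^2\lesssim k$. The sampling theorem provides a set $S$ of $ck$ points such that every invariant $h\in\F_1$ vanishing on $S$ satisfies
\[
\int|\wt h|^2\gamma^{-\ell}dz\le2^\ell\int|\wt h|^2dz+\|h\|^2_{L^2(\lambda)}\lesssim\|h\|^2.
\]
Finally, let $h$ be the component of $f$ orthogonal to $\{\Pi\kappa_s\}_{s\in S}$. It is invariant and vanishes on $S$. So (\ref{skoda}) gives $\|h\|^2=\la f,h\ra\lesssim E\|h\|$.
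\end{Proof}

\subsection{Compactly supported windows}

The modulation spaces do not depend on the window, but the validity of the inverse theorem does. In the next statement we work on the real line, without the Bargmann transform.

\begin{Theorem}\label{thm_neg}
Let $g\in M^1(\R)$ be nonzero exactly on $(-L/2,L/2)$, and let $0<bL<1$. Then there is no constant $C$ such that $\|f\|_{M^1}\le C\sqrt n\,\|f\|_{L^2}$ for all $n\ge1$ and all $f\in V_n:=\spann\{M_{bj}g:|j|\le n\}$.
\end{Theorem}
\begin{Proof}
Suppose there is such a constant. Since $M^1$ embeds into $C_0$, every orthonormal system $(f_i)$ in $V_{2n}$ then satisfies $\sum|f_i(x)|^2\lesssim n$.

The function $y(x)=\cos2\pi bx$ maps the support of $g$ onto $[y_0,1]$, where $|y_0|<1$. For small $\eta>0$ the part $\Omega_\eta$ of the support where $y\le y_0+\eta$ has measure $\lesssim\eta$. The Chebyshev polynomial $T_n$ of the interval $[y_0+\eta,1]$ is bounded by $1$ there, and $|T_n|\ge\frac12e^{cn\sqrt\eta}$ on $I=[y_0+\eta/4,y_0+\eta/2]$. Every polynomial $Q$ of degree at most $k$ satisfies
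\[
\max_{[-1,1]}|Q|\le C_\eta(C/\eta)^k\|Q\|_{L^2(I)},
\]
as one sees by expanding it in the Legendre polynomials of $I$. Moreover, $|g|$ has a positive lower bound on the part of its support where $y\in I$.

Take $k=\lfloor c'n\sqrt\eta/\log(1/\eta)\rfloor$ with a small $c'>0$ independent of $\eta$. For large $n$, every function $T_n(y(x))Q(y(x))g(x)$ then has at least half of its energy in $\Omega_\eta$. These functions form a subspace of $V_{2n}$ of dimension $k+1$. Summing over an orthonormal basis gives $k+1\lesssim n\eta$, with a constant independent of $\eta$. This is false for small $\eta$.
\end{Proof}

The theorem applies to the painless Gabor frames with $bL<1$ generated by B-splines of order at least two, by the Hann window or by smooth bump functions. For these frames the norm equivalence of Theorem \ref{thm_inv} fails for $p=1$ and $q=2$, since it would imply the excluded inequality.

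\section{Approximation of radial functions}

From now on $d\ge2$ and $\A=SO(d)$. The atoms $\wt\pi(z)g$ agree up to a phase with the functions $\Omega(x,\omega)g$ of \cite{Ra}.

\subsection{Radial Gabor frames with near-best approximation}

The frames of \cite{Ra} are indexed by three parameters, namely $|x|$, $|\omega|$ and the angle between $x$ and $\omega$. For the Gaussian it suffices to take $x$ and $\omega$ parallel, that is, $z=\lambda e_1$ with $\lambda\in\C$. The reason is the following reduction to one variable.

\begin{Lemma}\label{lem_transfer}
Let $m(\zeta)=(1+|\zeta|)^{-(d-1)/2}$. There is an isomorphism $U$ of $L^2_{rad}(\R^d)$ onto the even elements of $M^2_m(\R)$ such that $U\Pi\kappa_{\lambda e_1}=(\kappa_\lambda+\kappa_{-\lambda})/2$ for all $\lambda\in\C$.
\end{Lemma}
\begin{Proof}
The functions $\phi_j(z)=N_j^{-1/2}(z_1^2+\dots+z_d^2)^j$, $j\ge0$, form an orthonormal basis of $\Pi\F_1$, where
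\[
N_j=\Delta^j|x|^{2j}=4^jj!\,\frac{\Gamma(j+d/2)}{\Gamma(d/2)}\asymp(2j)!\,(1+j)^{(d-1)/2}.
\]
Put $U\phi_j=N_j^{1/2}\zeta^{2j}/(2j)!$. The monomials are orthogonal in $M^2_m(\R)$, and $\|\zeta^k\|_{2,m}^2\asymp k!\,(1+k)^{-(d-1)/2}$. So $\|U\phi_j\|_{2,m}\asymp1$, and $U$ is an isomorphism onto the even elements. It maps $\Pi\kappa_{\lambda e_1}=e^{-|\lambda|^2/2}\sum_j\overline{\phi_j(\lambda e_1)}\phi_j$ to $e^{-|\lambda|^2/2}\cosh(\bar\lambda\zeta)$.
\end{Proof}

\begin{Theorem}\label{thm_radial}
Let $\Lambda=-\Lambda$ be a separated set which generates a Gaussian Gabor frame of $L^2(\R)$, for instance the lattice $(x,\omega)\in a\Z\times b\Z$ with $ab<1$. Then
\[
\big\{(1+|\lambda|)^{(d-1)/2}\,\wt\pi(\lambda e_1)\varphi\big\}_{\lambda\in\Lambda}
\]
is a frame of $L^2_{rad}(\R^d)$. Let $\sigma_n(f)$ be the error of best $n$-term approximation by this frame in $L^2$, and let $G_n^{rad}f$ be the preimage under $U$ of the even part of $G_nUf$. Then $G_n^{rad}f$ has at most $Cn$ terms, with $C$ independent of $d$, and
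\[
\|f-G_{2n}^{rad}f\|_{L^2}\le C'\sigma_n(f)\qquad\mbox{for all }f\in L^2_{rad}(\R^d),\ n\ge1.
\]
\end{Theorem}
\begin{Proof}
By (\ref{synth}) and Lemma \ref{lem_dual}, the map $c\mapsto\sum c_\lambda\kappa_\lambda/m(\lambda)$ is bounded from $\ell^2(\Lambda)$ onto $M^2_m(\R)$. Taking the even part and applying $U^{-1}$, we see that the synthesis operator of our system is bounded and onto. So the system is a frame.

Since $U$ maps $n$-term sums to $2n$-term sums, $\sigma_{2n}(Uf)_{2,m}\lesssim\sigma_n(f)$. Taking even parts is a contraction in $M^2_m(\R)$ which fixes $Uf$. The claim now follows from Theorem \ref{thm_main}, where the number of terms does not depend on the weight.
\end{Proof}

\subsection{Approximation classes}

We return to the radial Gabor frames of \cite[Theorem 3.3]{Ra} and make Theorem \ref{thm_inv} explicit.

\begin{Theorem}\label{thm_classes}
Let $g\ne0$ be a radial polynomial times $\varphi$ and let $v$ be a moderate invariant weight. Let $1\le p<q\le\infty$ and $\alpha=1/p-1/q$. Let $\sigma_n(f)$ be the error in $M^q_v$ of best $n$-term approximation by the radial Gabor frame of \cite{Ra} with window $g$ and sufficiently small mesh sizes. Then a radial $f\in M^q_v$ satisfies $\sum_n(n^\alpha\sigma_n(f))^p/n<\infty$ if and only if $f\in M^p_m$, where
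\[
m(x,\omega)=v(x,\omega)\,(1+|x|+|\omega|)^{-(d-1)\alpha}.
\]
\end{Theorem}
\begin{Proof}
By Theorem \ref{thm_inv} it suffices to show that $m$ and $v\mu^{-\alpha}$ define equivalent norms on radial functions. Let $z$ be a peak of $|\wt f|$. Choose $\vartheta$ with $e^{-2i\vartheta}\sum z_j^2\ge0$. Then $z=e^{i\vartheta}(a\xi+ib\xi')$ with $a\ge b\ge0$ and orthonormal $\xi,\xi'\in\R^d$. For the generator $X$ of the rotations in the plane of $\xi,\xi'$ we have $|\la Xz,z\ra|=2ab$, $|Xz|\le2a$ and $\|X\|=1$. Lemma \ref{lem_where} gives $2ab\le10a+25$, and hence $b\le7$.

The orbit of $e^{i\vartheta}a\xi$ is a sphere of radius $a$ and dimension $d-1$. Since $\mu$ is moderate, $\mu(z)\asymp(1+|z|)^{d-1}$. So the two weights are comparable at all peaks. Call them $m_1,m_2$, in either order. By (\ref{peak}),
\[
|\wt f(w)|\,m_1(w)\lesssim\sup_z|\wt f(z)|\,m_2(z)\,e^{-|z-w|/2}.
\]
By the mean value estimate following (\ref{local}), the right hand side has $L^p$-norm $\lesssim\|f\|_{p,m_2}$.
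\end{Proof}

The weight in this theorem decays in $x$ as well as in $\omega$. Thus the exact class contains the one in \cite[Theorem 3.10]{Ra}, where only the frequency variable is weighted.

Let us finally compare radial and ordinary atoms in $L^2$. By \cite{Ra}, radial Gabor frames approximate every $f\in(M^1_{-(d-1)/2})_{rad}$, the space with weight $(1+|\omega|)^{-(d-1)/2}$, at the rate $n^{-1/2}$. It was expected there that ordinary Gabor frames cannot do so. To confirm this for our windows, let $f_R=\wt\pi(z)\varphi$ with $x=0$ and $|\omega|=R\ge1$. Its norm in $M^1_{-(d-1)/2}$ is $\lesssim R^{-(d-1)/2}$. Lemma \ref{lem_transfer} gives $\|f_R\|^2\asymp R^{-(d-1)}$, and (\ref{orbit}) gives $|\wt f_R|\lesssim R^{-(d-1)}$. Hence
\[
\|f_R\|_{M^p}\gtrsim R^{-(d-1)(1-1/p)}\qquad\mbox{for }1\le p<2,
\]
so $(M^1_{-(d-1)/2})_{rad}$ embeds into no $M^p$ with $p<2$. By Baire's theorem it contains a function $f$ which lies in none of them. Now apply Theorem \ref{thm_inv} with the trivial group. It shows that the error of approximating $f$ by $n$ ordinary time-frequency shifts of $g$, at arbitrary positions, is not $O(n^{-s})$ for any $s>0$.

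\end{document}
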